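\documentclass{article}

\title{Multiplicative formality of the Kontsevich operad\\ via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\oper}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Hom}{\mathrm{Hom}}
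\newcommand{\Poiss}{\mathrm{Poiss}}

\begin{document}

\maketitle
\begin{center}
\textit{MSC 2020: 55P48, 18M75}
\end{center}

\begin{abstract}
Moriya and Songhafouo Tsopm\'en\'e showed that for $d\geq 3$ the real chain operad of the $d$-th Kontsevich operad is formal as a multiplicative operad. Both deduce this from the relative formality theorem of Lambrechts and Voli\'c, by means of the homotopy theory of operads. We give a direct proof, with rational coefficients. It assumes no formality theorem for operads, and it uses no graph complexes, semi-algebraic forms, associators or model categories. Its main step is to integrate Arnold's logarithmic forms over families of very small discs in the plane.
\end{abstract}

\section{Introduction}

For a finite set $I$, let $\Conf_I(\R^d)$ be the space of injections $x:I\to\R^d$. Such a configuration has directions $v_{ij}=(x_j-x_i)/|x_j-x_i|\in S^{d-1}$ for $i\neq j$. The component $\K_d(I)$ of the Kontsevich operad is the closure of the set of all systems $(v_{ij})$ obtained in this way. For $a\in I$ put $I\circ_aJ=(I-\{a\})\sqcup J$, and let $i\mapsto\bar\imath$ be the map $I\circ_aJ\to I$ which sends $J$ to $a$ and fixes the other elements. The composition in $\K_d$ is
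\begin{equation}\label{Ecomp}
(v\circ_av')_{ij}=
\begin{cases}
v'_{ij}&\text{if }i,j\in J,\\
v_{\bar\imath\bar\jmath}&\text{otherwise.}
\end{cases}
\end{equation}
Fix an oriented line in $\R^d$; after a rotation it is the first axis. A linear order $<$ on $I$ then gives the point $\mu_<\in\K_d(I)$ with $v_{ij}=(1,0,\dots,0)$ for $i<j$. These points form a copy of the associative operad, so the construction of \cite{GV,MS} produces a cosimplicial space $\K_d^\bullet$. For $d\geq4$ this is Sinha's model for the space of long knots modulo immersions \cite{sinha}. Lambrechts, Turchin and Voli\'c \cite{LTV} showed that in this range its rational homology spectral sequence, known as Sinha's spectral sequence, collapses. Moriya \cite{moriya} and Songhafouo Tsopm\'en\'e \cite{ST} explained the collapse, and extended it to $d=3$, by establishing the following property.

\begin{defi}
A \textit{chain operad} is an operad of non-negatively graded chain complexes over a field $\field$, indexed by all finite sets including the empty one. A \textit{weak equivalence} is a morphism which is a quasi-isomorphism on each component. Let $\A$ be the associative operad, so that $\A(I)$ has a basis $\{\mu_<\}$ indexed by the linear orders on $I$. A \textit{multiplicative operad} is a chain operad $\oper$ under $\A$; we write $\mu_<$ also for the images of the basis elements. It is \textit{multiplicatively formal} if a zigzag of weak equivalences under $\A$ joins it to its homology $H_*(\oper)$.
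\end{defi}

Our operads are thus symmetric. Keeping only the sets $\{1,\dots,n\}$ with their usual order and forgetting the symmetries, one obtains the non-$\Sigma$ notion used in \cite{moriya,ST}. We write $C_*$ for singular chains, with the shuffle product. Whether they are normalized makes no difference, since normalization is a weak equivalence under $\A$.

The proofs in \cite{moriya,ST} have two layers. The first is the relative formality theorem of Lambrechts and Voli\'c \cite{LV}. It follows Kontsevich \cite{kontsevich} and requires the theory of semi-algebraic forms \cite{HLTV}, fibre integration over Fulton--MacPherson compactifications, and the cohomology of a graph complex. The resulting zigzag is not under $\A$, and the second layer corrects this using left properness for operads. Relative formality has since been proved by obstruction theory in graph complexes \cite{FW}, and by an action of the Grothendieck--Teichm\"uller group on completed configuration categories \cite{BH}.

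In this paper we replace both layers by one elementary construction. It takes more space than the second layer alone, but apart from textbook homology theory it needs only the following classical facts.

\begin{thm}\label{Tinput}
\textup{(1) (Sinha \cite[Theorems 4.2 and 4.5]{sinha})} Formula \eqref{Ecomp} makes $\K_d$ an operad, and $\Conf_I(\R^d)\to\K_d(I)$ is a homotopy equivalence.

\textup{(2) (Cohen \cite{cohen}; see also \cite{sinha,sinha2})} For $d\geq2$, the symmetric operad $H_*(\K_d;\Q)$ is the Poisson operad $\Poiss_{d-1}$. In particular, it is generated in arities at most $2$.

\textup{(3) (Arnold \cite{arnold}, Brieskorn \cite{brieskorn})} Let $Z\subset\C^n$ be the complement of finitely many linear hyperplanes $\ker\ell_i$. The complex algebra of forms generated by the $\dd\ell_i/\ell_i$ maps isomorphically to $H^*(Z;\C)$.\qed
\end{thm}

The result we prove is the following. For $\field=\R$ it contains \cite[Theorem 1.3]{moriya} and \cite[Theorem 1.3]{ST}, as well as the symmetric version in \cite{ST2}. Only the proof is claimed to be new.

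\begin{thm}\label{Tmain}
If $d\geq3$ and $\field$ has characteristic zero, then $C_*(\K_d)$ is multiplicatively formal.
\end{thm}

The applications follow as in \cite{moriya,ST}.

\begin{cor}
Let $d\geq3$ and let $\field$ have characteristic zero. Then Sinha's spectral sequence collapses at $E^2$, and the Hochschild cohomologies $HH^*(C_*(\K_d))$ and $HH^*(\Poiss_{d-1})$ are isomorphic Gerstenhaber algebras.
\end{cor}
\begin{proof}
A weak equivalence under $\A$ gives a termwise quasi-isomorphism of the associated cosimplicial complexes. It therefore gives isomorphisms of their spectral sequences from $E^1$ on, and of the Gerstenhaber algebras $HH^*$. By Theorem \ref{Tmain} we may replace $C_*(\K_d)$ by $\Poiss_{d-1}$, whose internal differential is zero.
\end{proof}

\begin{rem}
Several ideas in the proof come from earlier work. The closest in strategy is that of Boavida de Brito and Horel \cite{BH}, who also split off a plane from $\R^d$ and obtain weights from the plane alone. For $d=2$, formality is due to Tamarkin \cite{tamarkin}; Vaintrob \cite{vaintrob} and Dupont, Panzer and Pym \cite{DPP} derive it from logarithmic forms, using logarithmic geometry and following a suggestion of Beilinson. Our shrinking discs imitate the asymptotics which define Drinfeld's associator \cite{drinfeld}. The finite model in section \ref{Smodel} is a variant of Berger's complete graph operad \cite{berger} (see also \cite{schlichtkrull}). Operadic structures on configuration spaces attached to graphs are studied in \cite{lyskov,KL}.

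Lemma \ref{Lcriterion} is an infinitesimal version of Sullivan's criterion by grading automorphisms (see \cite{GNPR} for operads), and is related to the Kaledin class \cite{kaledin,emprin}. The truncation in its proof is the standard one for pure complexes \cite{CH}. Transferring formality along a retraction of modules is an idea found in \cite{MSZ,emprin}. None of the results mentioned in this remark is used below.
\end{rem}

\section{Proof of Theorem \ref{Tmain}}\label{Sformality}

Extension of scalars preserves weak equivalences, so from now on $\field=\Q$.

A \textit{bimodule} over a chain operad $\PP$ is a collection $\M$ of complexes with operations $p\circ_am$ and $m\circ_ap$ which make $\PP\oplus\M$ an operad having $\M$ as a square-zero ideal. Shifts of bimodules and mapping cones of bimodule maps are again bimodules. A \textit{derivation} $\delta:\PP\to\M$ is an equivariant chain map satisfying $\delta(p\circ_ap')=\delta p\circ_ap'+p\circ_a\delta p'$.

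The geometric part of the argument is the following statement, which is proved in section \ref{Smodel}.

\begin{thm}\label{Tmodel}
Let $d\geq3$. There exist a multiplicative operad $\PP$, joined to $C_*(\K_d)$ by weak equivalences under $\A$, a nonzero commutative $\Q$-algebra $\Lambda$, an operad $\T$ of chain complexes of $\Lambda$-modules, a derivation $W:\T\to\T$, and a morphism of operads $f:\PP\to\T$, such that
\begin{enumerate}
\item[\textup{(i)}] the $\Lambda$-linear extension $f_\Lambda:\PP\otimes\Lambda\to\T$ is a weak equivalence;
\item[\textup{(ii)}] $Wf(\mu_<)=0$ for every linear order $<$;
\item[\textup{(iii)}] $W$ acts on $H_j(\T)$ as multiplication by $j$.
\end{enumerate}
\end{thm}

The algebraic part turns a derivation into an explicit zigzag.

\begin{lem}\label{Lcriterion}
Let $\PP$ be a multiplicative operad, $\iota:\PP\to\M$ a quasi-isomorphism of $\PP$-bimodules, and $\delta:\PP\to\M$ a derivation. Suppose that $\delta(\mu_<)=0$ for every $<$, and that $\delta_*=j\iota_*$ on $H_j(\PP)$ for every $j$. Then $\PP$ is multiplicatively formal.
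\end{lem}
\begin{proof}
For each integer $w\geq0$ put $\theta_w=\delta-w\iota$. Since $\iota(p\circ_ap')=\iota p\circ_ap'=p\circ_a\iota p'$, we have
\begin{equation}\label{Etheta}
\theta_{w+w'}(p\circ_ap')=\theta_wp\circ_ap'+p\circ_a\theta_{w'}p'.
\end{equation}
Let $\F_w$ be the homotopy fibre of $\theta_w$. In degree $j$ it is $\PP_j\oplus\M_{j+1}$, and $\partial(p,m)=(\partial p,\theta_wp-\partial m)$. Define compositions $\F_w\otimes\F_{w'}\to\F_{w+w'}$ by the formula for a square-zero extension,
\[
(p,m)\circ_a(p',m')=\bigl(p\circ_ap',\ m\circ_ap'+(-1)^{|p|}p\circ_am'\bigr).
\]
They satisfy the operad axioms, and they are chain maps by \eqref{Etheta}. The exact sequence
\[
H_{j+1}(\PP)\xrightarrow{(j+1-w)\iota_*}H_{j+1}(\M)\to H_j(\F_w)\to H_j(\PP)\xrightarrow{(j-w)\iota_*}H_j(\M)
\]
shows that $H_j(\F_w)=0$ for $j>w$, and that $H_w(\F_w)\to H_w(\PP)$ is bijective.

Let $\E_w\subset\F_w$ consist of the cycles of degree $w$ and of everything in higher degrees. Its homology is $H_w(\PP)$, placed in degree $w$. The sum $\E=\bigoplus_w\E_w$ is closed under composition, and the cycles $(\mu_<,0)\in\E_0$ make it a multiplicative operad. Consider
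\[
\PP\longleftarrow\E\longrightarrow H_*(\PP).
\]
The left map is $(p,m)\mapsto p$. The right map sends $(p,m)\in\E_w$ to $[p]$ if its degree is $w$, and to $0$ if its degree is larger. Both are morphisms of operads under $\A$, and both are weak equivalences by the computation above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Take the data of Theorem \ref{Tmodel}, and choose a decomposition of vector spaces $\Lambda=\Q\cdot1\oplus\Lambda'$. Let $\M$ be the mapping cone of the $\PP$-bimodule map $f_\Lambda:\PP\otimes\Lambda'\to\T$, and let $q:\T\to\M$ be the canonical map. By (i) we have $H_*(\T)=H_*(\PP)\oplus(H_*(\PP)\otimes\Lambda')$, so $\iota=qf$ is a quasi-isomorphism of bimodules. By (ii) and (iii), the derivation $\delta=qWf$ satisfies the hypotheses of Lemma \ref{Lcriterion}. Hence $\PP$, and with it $C_*(\K_d)$, is multiplicatively formal.
\end{proof}

\section{Proof of Theorem \ref{Tmodel}}\label{Smodel}

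We first replace $\K_d$ by a finite model which records inequalities between the coordinates of the points. We then write $\R^d=\R^{d-2}\times\C$. Two points which are not distinguished by the first $d-2$ coordinates must be distinct in $\C$, and there we can integrate logarithmic forms.

A set of ordered pairs of elements of $I$ is an \textit{acyclic relation} if it is contained in a strict linear order. Let $R(I)$ be the set of acyclic relations, ordered by inclusion. Relations and simple graphs on $I$ are $\{0,1\}$-valued functions of pairs, so they can be composed by \eqref{Ecomp}. This composition is monotone and takes linear orders to linear orders. Thus $R$ is an operad of posets. Let $N$ be the operad of normalized chains on its nerve. Tensor products of operads are taken componentwise, and $\varepsilon$ denotes augmentation.

A \textit{cell} of $N(I)^{\otimes k}$ is a basis element $c=c^1\otimes\dots\otimes c^k$, where each $c^l$ is a strictly increasing sequence in $R(I)$. The first and last terms of these sequences give elements $\min c\leq\max c$ of $R(I)^k$. Passing to a face of a cell can only increase $\min$ and decrease $\max$. Every cell occurring in $c\circ_ac'$ has minimum $\min c\circ_a\min c'$ and maximum $\max c\circ_a\max c'$.

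\begin{defi}
Let $G$ be a graph on $I$. An element $\alpha=(\alpha^1,\dots,\alpha^k)$ of $R(I)^k$ \textit{separates} the pair $\{i,j\}$ if some $\alpha^l$ contains $(i,j)$ or $(j,i)$. It \textit{separates $G$} if it separates every edge of $G$. Given subcomplexes $F_\alpha$ of a chain complex $F$, with $F_\beta\subset F_\alpha$ for $\alpha\leq\beta$, we define the subcomplex
\[
N^k_G(F_\bullet)=\bigoplus_{\min c\text{ separates }G}c\otimes F_{\max c}\ \subset\ N(I)^{\otimes k}\otimes F.
\]
When $G$ is the complete graph on $I$, we write $N^k_I(F_\bullet)$.
\end{defi}

\begin{lem}\label{Lcover}
\textup{(1)} Let $F_\alpha\to F'_\alpha$ be chain maps compatible with the inclusions, which are quasi-isomorphisms whenever $\alpha$ separates $G$. Then $N_G^k(F_\bullet)\to N_G^k(F'_\bullet)$ is a quasi-isomorphism.

\textup{(2)} Let $X$ be a space with continuous maps $v_{ij}:X\to\R^k$ for $i\neq j$ in $I$. Put $\alpha^l(x)=\{(i,j)\mid v^l_{ij}(x)>0\}$, and suppose that for every $x$ the tuple $\alpha(x)$ lies in $R(I)^k$ and separates $G$. Let $X_\alpha=\{x\mid\alpha(x)\geq\alpha\}$. Then
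\[
\varepsilon\otimes1:N^k_G(C_*X_\bullet)\longrightarrow C_*X
\]
is a quasi-isomorphism. If $X$ is a manifold, the same holds for smooth chains $C_*^{\mathrm{sm}}$.
\end{lem}
\begin{proof}
(1) Filter by the degree of the cell.

(2) The open sets $X_\alpha$ with $\alpha$ separating $G$ cover $X$. We may therefore replace $C_*X$ by the subcomplex spanned by the simplices lying in one of them. These are the simplices $s$ for which $\alpha(s)=\bigcap_y\alpha(s(y))$ separates $G$. Now filter both sides by the degree of the simplex. In the associated graded complex on the left, the coefficient of $s$ is the complex spanned by the cells $c$ such that $\min c$ separates $G$ and $\max c\leq\alpha(s)$. This complex is zero unless $\alpha(s)$ separates $G$. If $\alpha(s)$ does separate $G$, appending $\alpha^l(s)$ to the sequence $c^l$ preserves the complex. With the usual sign, it is a homotopy from the identity to the map which replaces $c^l$ by $\varepsilon(c^l)\alpha^l(s)$. Doing this for $l=1,\dots,k$ contracts the complex onto the vertex $\alpha(s)$. So the associated graded map is a quasi-isomorphism.
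\end{proof}

Part (2) applies to $\Conf_I(\R^d)$, with $k=d$ and the complete graph. It also applies to $\K_d(I)$, because the presence of a directed cycle in $\alpha^l(v)$ is an open condition and the configurations are dense. Put
\[
\U(I)=N_I^d(C_*\K_d(I)_\bullet),\qquad \N(I)=N_I^d(\Q),
\]
where $\Q$ denotes the constant system. As $\alpha(v\circ_av')=\alpha(v)\circ_a\alpha(v')$, these are suboperads of $N^{\otimes d}\otimes C_*(\K_d)$ and $N^{\otimes d}$. The vertices $\nu_<=(<,\emptyset,\dots,\emptyset)$ make $\N$ multiplicative, and the elements $\nu_<\otimes\mu_<$ make $\U$ multiplicative. The augmentations give morphisms under $\A$
\begin{equation}\label{Ezigzag}
C_*(\K_d)\longleftarrow\U\longrightarrow\N.
\end{equation}
The left one is a weak equivalence by Lemma \ref{Lcover}(2). For the right one, consider
\[
N_I^d(C_*\Conf_I(\R^d)_\bullet)\longrightarrow\U(I)\longrightarrow\N(I).
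\]
The first map is a quasi-isomorphism by Lemma \ref{Lcover}(2) and Theorem \ref{Tinput}(1). If $\alpha$ separates all pairs, then $\Conf_I(\R^d)_\alpha$ is the subset of $(\R^d)^I$ given by $x_i^l<x_j^l$ for $(i,j)\in\alpha^l$, which is nonempty and convex. So the composite is a quasi-isomorphism by Lemma \ref{Lcover}(1). Hence both maps in \eqref{Ezigzag} are weak equivalences.

\bigskip

We turn to discs in the plane. Let $Y(I)=(\C\times\R_{>0})^I$ be the operad of possibly overlapping discs, with centres $z_i$ and radii $r_i$. In $(z,r)\circ_a(z',r')$, the disc labelled $j\in J$ is $(z_a+r_az'_j,\,r_ar'_j)$, and the other discs are unchanged. We write
\[
\rho_i=\log r_i,\qquad z_{ij}=z_j-z_i,\qquad x_{ij}^1=\operatorname{Re}z_{ij},\qquad x_{ij}^2=\operatorname{Im}z_{ij}.
\]
Let $S$ be a product of standard simplices. A \textit{family} on $S$ is a sequence $s$ of smooth maps $s_L:S\to Y(I)$, for $L=1,2,\dots$. For a sequence $\phi$ of functions or forms on $S$ and a sequence $g$ of real functions, we write $\phi\preceq g$ if there is an integer $\kappa$ such that $|\phi_L|\leq L^\kappa g_L$ on all of $S$ for all large $L$. Functions and forms on $Y(I)$ are pulled back along a family without change of notation.

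\begin{defi}
Let $\sigma=(\sigma^1,\sigma^2)\in R(I)^2$. A family is \textit{$\sigma$-tame} if
\begin{enumerate}
\item[(a)] $z_i,\ \dd z_i,\ r_i,\ \rho_i,\ \dd\rho_i\preceq1$ for all $i\in I$;
\item[(b)] $z_{ij},\ \dd z_{ij},\ e^Lr_i,\ e^Lr_j\preceq x^l_{ij}$ for $l=1,2$ and all $(i,j)\in\sigma^l$.
\end{enumerate}
The $\sigma$-tame families on the simplices $\Delta^p$ form a simplicial set. Its chain complex is denoted by $D_\sigma$.
\end{defi}

Condition (b) implies that $x_{ij}^l>0$ for large $L$, and that the two discs are exponentially small compared with their distance. Clearly $D_\tau\subset D_\sigma$ for $\sigma\leq\tau$.

For a graph $G$ on $I$, let $Z_G\subset\C^I$ be the set where $z_{ij}\neq0$ for all edges $\{i,j\}$. Let $Z_\sigma\subset\C^I$ be the nonempty convex set where $x_{ij}^l>0$ for all $(i,j)\in\sigma^l$. A smooth simplex in $Z_\sigma$ becomes a $\sigma$-tame family when we give it the radii $r_i=e^{-L}$. This defines an inclusion
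\begin{equation}\label{Econst}
C_*^{\mathrm{sm}}Z_\sigma\subset D_\sigma.
\end{equation}

\begin{lem}\label{Lacyclic}
The augmentation $D_\sigma\to\Q$ is a quasi-isomorphism. Hence so is \eqref{Econst}.
\end{lem}
\begin{proof}
Fix a $\sigma$-tame vertex $o$, which exists by \eqref{Econst}. Let $s$ run over the finitely many simplices of a given cycle, and let $g$ run over the linear functions $r_i$ and $x_{ij}^l$, where $(i,j)\in\sigma^l$. By (a) and (b), there is an integer $\kappa\geq0$ such that $|\log g|\leq L^\kappa$ on $o$ and on every $s$, for large $L$. Put $m=L^{\kappa+1}$, and define a family on $[0,1]\times\Delta^p$ by
\[
h(t,y)=(1-t)^ms(y)+t^mo.
\]
We claim that for large $L$
\begin{equation}\label{Ebound}
t^{m-1}g(o)\leq3g(h),\qquad(1-t)^{m-1}g(s)\leq3g(h).
\end{equation}
The first inequality is clear for $t\geq1/3$. For $t\leq1/3$, we use $t\leq(1-t)/2$ and $g(o)/g(s)\leq e^{2L^\kappa}\leq2^{m-1}$ to get $t^{m-1}g(o)\leq(1-t)^{m-1}g(s)\leq3g(h)$. The second inequality is symmetric to the first.

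By \eqref{Ebound}, if a linear function $\phi$ satisfies $\phi,\dd\phi\preceq g$ on $s$ and on $o$, then it does so on $h$. Taking $(\phi,g)=(r_i,r_i)$ and $(z_{ij},x_{ij}^l)$ gives the required bounds on $\dd\rho_i$, $z_{ij}$ and $\dd z_{ij}$. The bound on $\rho_i$ holds because $2^{-m}\leq(1-t)^m+t^m\leq1$, and the remaining bounds are immediate. So $h$ is $\sigma$-tame. The same $m$ is used for all $s$, so the usual triangulation of the prisms makes the cycle homologous to a cycle of constant simplices at $o$.
\end{proof}

Let $\Omega_G$ be the complex algebra of forms on $Z_G$ generated by the forms $\omega_{ij}=\dd z_{ij}/z_{ij}$, for the edges $\{i,j\}$ of $G$. Let
\[
B_G=\Omega_G\otimes_\C\C[\rho_i,\dd\rho_i\mid i\in I],
\]
a differential algebra of forms on $Z_G\times\R_{>0}^I$. Give each of $\omega_{ij}$, $\rho_i$ and $\dd\rho_i$ \textit{weight} one. On $\Omega_G$ the weight is just the degree, so this defines a grading of $B_G$, and the differential preserves it. By the polynomial Poincar\'e lemma, $\Omega_G\subset B_G$ is a quasi-isomorphism. If $H\subset G$ are graphs on $I$, then $B_H\subset B_G$.

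For graphs $G$ on $I$ and $G'$ on $J$, define a map of differential algebras $\gamma_a:B_{G\circ_aG'}\to B_G\otimes_\C B_{G'}$ by
\[
\gamma_a(\rho_i)=
\begin{cases}\rho_a+\rho'_i&\text{if }i\in J,\\ \rho_i&\text{otherwise,}\end{cases}
\qquad
\gamma_a(\omega_{ij})=
\begin{cases}\dd\rho_a+\omega'_{ij}&\text{if }i,j\in J,\\ \omega_{\bar\imath\bar\jmath}&\text{otherwise.}\end{cases}
\]
This respects all relations between the generators. Indeed, regard $B_G\otimes_\C B_{G'}$ as an algebra of forms on the product. Then $\gamma_a$ is the pointwise limit, as $\lambda\to0^+$, of pullback along $(z,r,z',r')\mapsto(z,r)\circ_a(\lambda z',r')$. One reads off on generators that the maps $\gamma_a$ preserve weight, commute with the inclusions $B_H\subset B_G$, and satisfy the axioms dual to those of an operad. The counit is evaluation at $\rho=0$.

If $s$ is $\sigma$-tame and $\sigma$ separates $G$, then $s_L$ takes values in $Z_G\times\R_{>0}^I$ for large $L$. Moreover $s^*b\preceq1$ for every $b\in B_G$, because (a), (b) and $x_{ij}^l\leq|z_{ij}|$ give this for the generators.

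\begin{lem}\label{Lcompose}
Let $s$ be a $\sigma$-tame family on $S$ and $s'$ a $\sigma'$-tame family on $S'$. Then the family $s\circ_as'$ on $S\times S'$ is $(\sigma\circ_a\sigma')$-tame. If $\sigma$ separates $G$ and $\sigma'$ separates $G'$, then
\begin{equation}\label{Eerror}
(s\circ_as')^*b-(s\times s')^*\gamma_a(b)\preceq e^{-L}\qquad\text{for all }b\in B_{G\circ_aG'}.
\end{equation}
\end{lem}
\begin{proof}
Condition (a) follows from the product rule. Both terms in \eqref{Eerror} are multiplicative in $b$ and are $\preceq1$, so it suffices to check \eqref{Eerror} on generators. For $\rho_i$ and $\dd\rho_i$ the two terms are equal. It remains to take $(i,j)\in\sigma^l\circ_a\sigma'^{\,l}$, and to check (b) for this pair and \eqref{Eerror} for $b=\omega_{ij}$.

If $i,j\notin J$, the composition changes nothing. If $i,j\in J$, it multiplies $z'_{ij}$, $r'_i$ and $r'_j$ by $r_a$. Then (b) is preserved because $\dd\rho_a\preceq1$, and $\omega_{ij}$ pulls back exactly to $\dd\rho_a+\omega'_{ij}$.

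Suppose $i\notin J$ and $j\in J$; the opposite case is symmetric. Then $(i,a)\in\sigma^l$, and the new difference of centres is $z_{ia}+u$ with $u=r_az'_j$. By tameness,
\[
u,\ \dd u,\ r_ar'_j\ \preceq\ r_a\ \preceq\ e^{-L}x^l_{ia}.
\]
So the new $x_{ij}^l$ is at least $x_{ia}^l/2$ for large $L$, and (b) follows. Furthermore $u/z_{ia}$ and its differential are $\preceq e^{-L}$. Hence so is the difference in \eqref{Eerror}, which equals $\dd\log(1+u/z_{ia})$.
\end{proof}

We choose the coefficient ring so that the error in \eqref{Eerror} vanishes:
\[
\Lambda=\{\text{complex sequences}\preceq1\}\,/\,\{\text{complex sequences}\preceq e^{-L}\}.
\]
This is a nonzero commutative $\C$-algebra. Let $B_G^\vee=\Hom_\C(B_G,\Lambda)$, graded by the degree of forms, with $(\partial\phi)(b)=\phi(\dd b)$. Define compositions by $\phi\circ_a\phi'=(\phi\otimes\phi')\gamma_a$, where $(\phi\otimes\phi')(b\otimes b')=\phi(b)\phi'(b')$. If $\sigma$ separates $G$, integration defines a map
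\[
D_\sigma\to B_G^\vee,\qquad s\mapsto{\textstyle\int_s},\qquad\text{where}\quad{\textstyle\int_s}b=\Bigl(\int_{\Delta^p}s_L^*b\Bigr)_{L\gg0}.
\]
It is a chain map by Stokes' theorem. The shuffle product triangulates $\Delta^p\times\Delta^{p'}$, so Fubini's theorem and \eqref{Eerror} give
\begin{equation}\label{Emult}
\textstyle\int_{s\circ_as'}=\int_s\circ_a\int_{s'}.
\end{equation}

\begin{lem}\label{Lperiod}
The map $f_G:N_G^2(D_\bullet)\to B_G^\vee$ given by $c\otimes s\mapsto\varepsilon(c)\int_s$ induces a quasi-isomorphism $N_G^2(D_\bullet)\otimes\Lambda\to B_G^\vee$.
\end{lem}
\begin{proof}
The following square commutes, where the bottom map is ordinary integration:
\[
\begin{array}{ccc}
N_G^2(C_*^{\mathrm{sm}}Z_\bullet)\otimes\Lambda&\longrightarrow\ N_G^2(D_\bullet)\otimes\Lambda\ \longrightarrow&B_G^\vee\\[1mm]
\big\downarrow&&\big\downarrow\\[1mm]
C_*^{\mathrm{sm}}Z_G\otimes\Lambda&\xrightarrow{\hspace{32mm}}&\Hom_\C(\Omega_G,\Lambda).
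\end{array}
\]
The left map is a quasi-isomorphism by Lemma \ref{Lcover}(2), with $v_{ij}=z_{ij}$. The bottom map is one by Theorem \ref{Tinput}(3), and the right map is one because $\Omega_G\subset B_G$ is. The first map in the top row is one by Lemmas \ref{Lacyclic} and \ref{Lcover}(1). The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmodel}]
For $\alpha\in R(I)^d$ put $D_\alpha=D_{(\alpha^{d-1},\alpha^d)}$, and define
\[
\PP(I)=N_I^d(D_\bullet).
\]
By Lemma \ref{Lcompose}, this is a suboperad of $N^{\otimes d}\otimes D_{(\emptyset,\emptyset)}$. Let $\mathbf 1$ be the constant family on a point with $z_i=0$ and $r_i=1$ for all $i$. It is $(\emptyset,\emptyset)$-tame, and $\mathbf 1\circ_a\mathbf 1=\mathbf 1$. Since $d\geq3$, the last two entries of $\nu_<$ are empty. So the elements $\mu_<=\nu_<\otimes\mathbf 1$ lie in $\PP$ and make it multiplicative. The augmentation $\PP\to\N$ is a weak equivalence under $\A$, by Lemmas \ref{Lacyclic} and \ref{Lcover}(1). Together with \eqref{Ezigzag}, it joins $\PP$ to $C_*(\K_d)$.

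For a cell $c$ of $N(I)^{\otimes(d-2)}$, let $G(c)$ be the graph of the pairs which $\min c$ does not separate. Grouping the first $d-2$ factors gives $\PP(I)=\bigoplus_cc\otimes N^2_{G(c)}(D_\bullet)$. We put
\[
\T(I)=\bigoplus_cc\otimes B^\vee_{G(c)},\qquad f(c\otimes y)=c\otimes f_{G(c)}(y).
\]
The differential and compositions of $\T$ are those of a tensor product. In the differential, a face $c'$ of $c$ has $G(c')\subset G(c)$, and we restrict functionals from $B_{G(c)}$ to $B_{G(c')}$. The compositions make sense because every cell occurring in $c\circ_ac'$ has the graph $G(c)\circ_aG(c')$. Since $\gamma_a$ commutes with inclusions of graphs, $\T$ is an operad of complexes of $\Lambda$-modules. By \eqref{Emult}, $f$ is a morphism of operads. Filtering by the degree of $c$ and applying Lemma \ref{Lperiod} proves (i).

The weight grading of the algebras $B_G$ gives a decomposition of complexes $\T(I)=\prod_{w\geq0}\T_w(I)$. Let $W$ be multiplication by $(d-1)w$ on $\T_w$. It is a derivation because $\gamma_a$ preserves weight. The functional $\int_{\mathbf 1}$ evaluates functions at $\rho=0$, so it vanishes in positive weight. This proves (ii).

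By (i), $H_*(\T)\cong H_*(\K_d)\otimes\Lambda$ as symmetric operads. Both $W$ and multiplication by the degree are $\Lambda$-linear derivations of this operad, so by Theorem \ref{Tinput}(2) it suffices to check (iii) for $|I|\leq2$. Then $\K_d(I)$ is a point or $S^{d-1}$. In degree $0$ the homology is generated by $f(\mu_<)$, which $W$ kills. There remains degree $d-1$, with $|I|=2$. The complex $\T_0(I)=N(I)^{\otimes(d-2)}\otimes\Lambda$ has no homology in positive degrees, because $R(I)$ has a least element. For $w\geq2$ the complex $\T_w(I)$ is acyclic, because each $B_{G(c)}$ has cohomology $\Omega_{G(c)}$, which lies in weights $0$ and $1$. Hence $H_{d-1}(\T(I))=H_{d-1}(\T_1(I))$, on which $W$ acts as $d-1$. This proves (iii).
\end{proof}

\end{document}
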